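\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ithm}{Theorem}
\newtheorem{icor}[ithm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathbb K}
\newcommand{\A}{\mathbb A}
\renewcommand{\P}{\mathbb P}
\newcommand{\LL}{\mathbb L}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\OO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cT}{\mathcal T}
\newcommand{\MC}{\mathcal M_\C}
\newcommand{\tMC}{\widetilde{\mathcal M}_\C}
\newcommand{\Dih}{\mathsf D}
\newcommand{\Go}{\Gamma^\circ}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\ga}{\gamma}
\newcommand{\ze}{\zeta}
\newcommand{\si}{\sigma}
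\newcommand{\oh}{\frac12}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\tw}{\mathrm{tw}}
\newcommand{\fx}{\mathrm{fx}}
\newcommand{\ang}[1]{\langle #1\rangle}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\crit}{crit}
\DeclareMathOperator{\corank}{corank}

\begin{document}

\title[Motivic DT invariants of noncommutative conifolds]{Motivic Donaldson--Thomas invariants of noncommutative conifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the motivic Donaldson--Thomas series of the conifold quiver, in every chamber, for every quartic potential that defines a flat graded deformation of the conifold algebra. The series is a product over the roots of type $A_1^{(1)}$, and no other quartic potential admits such a formula. The factors are read off from a sheaf on a curve of bidegree $(2,2)$. For a very general potential, the $n$-th imaginary root contributes the motive of an elliptic curve that varies with $n$, and the square of the MacMahon function is replaced by its inverse sixth power.
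\end{abstract}

\maketitle

\section*{Introduction}

The {\it Donaldson--Thomas} (DT) {\it invariants} of a quiver with potential are virtual counts of modules over its Jacobian algebra. The moduli spaces are critical loci, so the counts can be refined by motivic vanishing cycles \cite{KS,BBS}. A basic example is the conifold quiver with the Klebanov--Witten potential \cite{Sz,NN}. Morrison, Mozgovoy, Nagao and Szendr\H oi \cite[Theorem 1]{MMNS} showed that in each chamber its motivic series is an explicit product over roots.

The Klebanov--Witten potential is one point of a ten-dimensional space of quartic potentials. Okawa and Ueda \cite{OU}, building on \cite{VdB}, identified the potentials that give flat graded Calabi--Yau deformations of the conifold algebra. They called these potentials {\it geometric}, and raised the question of how the DT invariants vary. Cazzaniga, Morrison, Pym and Szendr\H oi \cite[\S3.2]{CMPS} answered it for the family
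\[W_q=a_1b_1a_2b_2-q\,a_1b_2a_2b_1,\qquad q\in\C^*,\]
and left the other deformations open. Their computation, like those of \cite{MMNS} and of its toric generalization \cite{MN}, needs a cut, that is, a set of arrows in which the potential is linear. A general quartic potential has none. Potentials without a cut on other quivers are treated in \cite{DM,DP}.

In this paper we compute the motivic series for all geometric potentials and all chambers. We use the fact that every quartic potential is {\it quadratic} in $b_1,b_2$. Its vanishing cycles are therefore a sum of Gauss sums over the representations of the Kronecker quiver formed by $a_1,a_2$. The idea of reducing to a tame quiver comes from \cite[\S2.3]{MMNS}. In our situation modules at different points of $\P^1$ interact, and the Gauss sums carry quadratic characters. We follow the characters by Galois traces, as in \cite{DL}, and sum the interactions with Hall--Littlewood identities of Macdonald, Kawanaka and Warnaar. The resulting sums are close to the partition functions of the free boundary processes of \cite{BBNV,HW}.

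\subsection*{Main result}
Let $Q$ have vertices $0,1$ and arrows $a_1,a_2\colon0\to1$ and $b_1,b_2\colon1\to0$. Consider a potential
\[W=\oh\sum_{i,j,k,l}w_{ijkl}\,a_ib_ja_kb_l,\qquad w_{ijkl}=w_{klij}.\]
It is {\it geometric} if the contraction of $w$ with two nonzero vectors in cyclically adjacent slots is never zero \cite[\S\S2, 6]{OU}. Let $J$ be its Jacobian algebra, and let $\widetilde J$ be the algebra framed at the vertex $0$. For $\ze\in\R^2$, let $\mathfrak M_\ze(\widetilde J,\al)$ be the moduli space of $\ze$-stable framed modules of dimension $(\al,1)$, and put
\[Z_\ze(y_0,y_1)=\sum_{\al\in\N^2}[\mathfrak M_\ze(\widetilde J,\al)]_\vir\,y^\al.\]
The set $\Delta_+$ consists of the real roots $(n,n-1)$, $(n-1,n)$ and the imaginary roots $(n,n)$, for $n\ge1$. We write $v=-\LL^{\oh}$.

The potential defines a $2\times2$ matrix on $\P^1\times\P^1$,
\[\Phi\colon\OO(-1,-1)^2\to\OO^2,\qquad\Phi(x,x')_{lj}=\sum_{i,k}w_{ijkl}\,x'_ix_k,\]
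with $\Phi(x',x)=\Phi(x,x')^T$. Suppose that $W$ is geometric. The cokernel $\cE$ of $\Phi$ is then supported on the symmetric $(2,2)$-curve $\Gamma=\{\det\Phi=0\}$, which has one of the nine types listed below. If $\Gamma$ is reduced, its smooth locus carries the covering involution $\iota$ of the first projection and the involution $\si(x,x')=(x',x)$. Put $\tau=\si\iota$.

We attach a class $\omega_\al$ to each root. Index the real roots by $m\in\Z$, writing $\al=(m,m+1)$ for $m\ge0$ and $\al=(-m,-m-1)$ for $m<0$. Then
\[\omega_\al=\begin{cases}\LL&\text{if }\cE\cong\OO_\Gamma(m+1,-m),\\ v&\text{otherwise.}\end{cases}\]

For $\al=(n,n)$ write $\omega_n=\omega_\al$. In types (1)--(8), let $c=\sum_s v^{\corank\Phi(s)}$, summed over the singular points $s$ of $\Gamma$ on the diagonal. Let $\Xi$ be the variety of unordered pairs $x\ne x'$ with $\Phi(x,x')=0$. Unless $\Gamma$ is reduced and $\tau^{2n}=1$, the class $\omega_n$ is given by the following table.
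\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{cl|c|c}
&\Gamma&n\text{ odd}&n\text{ even}\\\hline
(1)&\text{smooth}&[E_n]-\LL-1+4v&[E_n]-\LL-1+4v\\
(2)&\text{irreducible, nodal}&2v-1+c&2v-1+c\\
(3)&\text{irreducible, cuspidal}&v+c&v+c\\
(4)&(x'-qx)(x-qx')=0,\ q\ne0,\pm1&\LL-1+c&\LL-1+c\\
(5)&(x-x')^2=1&\LL+c&\LL+c\\
(6)&(xx'-1)(xx'-q)=0,\ q\ne0,1&[E_n]-\LL-1+4v&4v-1+\LL[\Xi]\\
(7)&(x+x')(x+x'-1)=0&2v-1+c&2v+c\\
(8)&(x+x')^2=0&\LL-1+c&c+\LL[\Xi]\\
(9)&(x-x')^2=0&\omega&\omega
\end{array}
\]
Here $E_n$ is an elliptic curve. In type (1), write the Jacobian of $\Gamma$ as $Y^2=\prod_{i=1}^3(X-e_i)$ and regard $\tau$ as a point of it. Then
\[E_n\colon\quad Y^2=(X-e_1)(X-e_2)(X-e_3)\bigl(X-X(n\tau)\bigr).\]
In type (6), $E_n$ is the curve $Y^2=(X^2-1)(X^2-q^n)$. In type (9), linear changes of $a$ and $b$ bring the commutative polynomial $W(a,b)$ to one of $0$, $a_1a_2b_1^2$, $a_1^2b_1^2$, $(a_1b_1+a_2b_2)^2$, and $\omega$ is respectively $\LL^2+\LL$, $2\LL$, $\LL+v\LL$, $v(\LL+1)$.

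If $\Gamma$ is reduced and $\tau^{2n}=1$, put instead
\[\omega_n=\begin{cases}\LL^2+\LL&\text{if }\tau^n=1,\\ 4\LL-1+\LL[\Xi]&\text{if $\tau^n\ne1$, $n$ is even and $\Gamma$ has type (6)},\\ 3\LL-1&\text{otherwise.}\end{cases}\]

\begin{ithm}\label{main}
Let $W$ be geometric, and let $\ze\in\R^2$ satisfy $\ze\cdot\al\neq0$ for all $\al\in\Delta_+$. Then
\[Z_\ze=\prod_{\substack{\al\in\Delta_+\\ \ze\cdot\al<0}}Z_\al,\qquad Z_\al(-y_0,y_1)=\Exp\bigg(\omega_\al\sum_{j=0}^{\al_0-1}\LL^{-\frac{\al_0}2+j}y^\al\bigg).\]
If a quartic potential is not geometric, this formula fails at $\ze=(-1,-1)$ for every choice of classes $\omega_\al$.
\end{ithm}

The theorem of \cite{MMNS} is the first case of type (9). The potentials $W_q$ with $q\ne1$ are special members of types (4) and (8). For these potentials the sequence $\omega_n$ is periodic and consists of polynomials in $\LL$. Both properties fail in general (Section~\ref{sec:ex}). Taking Euler numbers gives the following.

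\begin{icor}\label{cor}
For a very general quartic potential, the numerical DT series of cyclic $J$-modules is given by
\[\overline Z(-y_0,y_1)=\prod_{n\ge1}(1-y_0^ny_1^{n-1})^n\,(1-y_0^ny_1^{n+1})^n\,(1-y_0^ny_1^n)^{6n}.\]
\end{icor}

For the conifold the last exponent is $-2n$. Thus the numerical invariants also depend on the potential, contrary to an expectation stated in \cite[\S7]{OU}.

\section{Preliminaries}

\subsection{Motives}
Let $\MC$ be the Grothendieck ring of Chow motives over $\C$, tensored with $\Q$, with $\LL^{-\oh}$ adjoined. All identities are taken in its localization $\tMC$ at the elements $1-\LL^n$. We use the $\la$-ring structure of \cite{MMNS}, so that $\si_n[X]=[S^nX]$ and the Adams operations satisfy $\psi_n(\LL^\oh)=\LL^{\frac n2}$. The Euler number sends $\LL^\oh$ to $1$. Put $\Exp(f)=\exp\sum_{n\ge1}\psi_n(f)/n$, with inverse $\Log$, and put $(p)_r=\prod_{i=1}^r(1-p^i)$. Euler's two identities read
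\begin{equation}\label{euler}
\sum_{r\ge0}\frac{v^{(k-1)r^2}X^r}{(\LL^{-1})_r}=\Exp\bigg(\frac{v^{k+1}X}{\LL-1}\bigg),\qquad k=0,1.
\end{equation}
A quasi-projective variety with an action of a finite group has an equivariant motivic class. This class is additive and multiplicative, and its invariant part is the class of the quotient \cite{dBN,DL}.

\subsection{Artin functions}
Let $\Lambda=\Q[\LL^{\pm\oh},(1-\LL^n)^{-1}:n\ge1]$, with $\LL^\oh$ an indeterminate. For a variety $X$, take the Grothendieck group of constructible sheaves of $\Q$-vector spaces with finite monodromy on strata. Let $\cA(X)$ be its tensor product with $\Lambda$. We call the elements of $\cA(X)$ {\it Artin functions}. Taking isotypic parts of the classes of Galois covers defines a $\Lambda$-linear map $\int_X\colon\cA(X)\to\tMC$. For quasi-finite $f\colon Y\to X$ we have $\int_Xf_!1=[Y]$. By Artin's induction theorem the functions $f_!1$ span $\cA(X)$.

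Fix an algebraically closed field $\K$ of infinite transcendence degree over $\C$. Throughout, $\ga$ denotes an automorphism of $\K$ over $\C$. If $\ga$ fixes $x\in X(\K)$, its trace on the stalk of $\phi\in\cA(X)$ is an element $\phi(x,\ga)\in\Lambda$. These traces determine $\phi$, because characters determine representations of finite groups. At a point of $X(\C)$ the action of $\ga$ is trivial. If $\ga$ fixes $\delta\in\K^*$, write $(\delta|\ga)=\ga(\sqrt\delta)/\sqrt\delta$.

Addition of divisors makes $\cA(S\P^1)=\prod_n\cA(S^n\P^1)$ a ring. Integration is a ring homomorphism $\int\colon\cA(S\P^1)\to\tMC[[t]]$. So is the map $\Tr_\ga\phi=\sum_D\phi(D,\ga)t^D$, where $D$ runs over the $\ga$-invariant effective divisors on $\P^1_\K$ and $t^D$ is a formal monomial. If $\ga^ND=D$, put $D^{(N)}=D+\ga D+\dots+\ga^{N-1}D$.

\begin{lem}\label{lem:exp}
Let $\cT,\cB\in\cA(S\P^1)$ have constant terms $1$ and $0$. Suppose that, for all $\ga$,
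\begin{equation}\label{trace}
\log\Tr_\ga\cT=\sum_{N\ge1}\frac1N\sum_{\ga^ND=D}\frac{\psi_N\bigl(\cB(D,\ga^N)\bigr)}{\LL^N-1}\,t^{D^{(N)}}.
\end{equation}
Then $\int\cT=\Exp\bigl(\frac1{\LL-1}\int\cB\bigr)$.
\end{lem}
\begin{proof}
Let $f\colon Y\to S^n\P^1$ be quasi-finite, and define functions $\Psi_N$ by
\[\sum_{k\ge0}(S^kY\to S^{kn}\P^1)_!1\cdot s^k=\exp\sum_{N\ge1}\Psi_Ns^N/N.\]
Then $\int\Psi_N=\psi_N([Y]t^n)$. An invariant point of $S^kY$ is a sum of $\ga$-orbits, so $\Tr_\ga\Psi_N=\sum_{\ga^Ny=y}t^{f(y)^{(N)}}$. Now write $\cB/(\LL-1)$ as a $\Lambda$-linear combination of such $f_!1$. The hypothesis says that $\log\cT$ has the same traces as the corresponding combination of the $\Psi_N/N$, with $\psi_N$ applied to the coefficients. Hence the two are equal, and we integrate.
\end{proof}

We say that a summand of $\log\Tr_\ga\cT$ {\it contributes} $\phi$ if it equals the right hand side of \eqref{trace} with $\phi$ in place of $\cB$. We write $\ang D$ for the characteristic function of a divisor $D$ defined over $\C$.

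\subsection{Vanishing cycles}
Let $X$ carry a $\C^*$-action, and let $f$ be a function of weight two, $f(tx)=t^2f(x)$. Then $\mu_2$ acts on $f^{-1}(1)$. Denoting the two isotypic parts by $\pm$, put
\[[X,f]=[f^{-1}(0)]-[f^{-1}(1)]^+-\LL^\oh[f^{-1}(1)]^-.\]
Here and below we make the usual identification of the sign character of the monodromy with $\LL^\oh$. For smooth $X$, the virtual motive is $[\crit f]_\vir=-v^{-\dim X}[\varphi_f]$, where $[\varphi_f]$ is the motivic vanishing cycle \cite{BBS}.

\begin{thm}[{\cite[Theorem 5.9]{DM}, \cite[\S5]{NP}}]\label{thm:np}
Let $X$ be smooth and connected, and let $f$ have weight two. Suppose either that $X=Y\times\A^n$ with $\C^*$ scaling $\A^n$, or that $X$ is a closed invariant subvariety of $\P^m\times\A^n$ for a linear action with positive weights on $\A^n$. Then $-[\varphi_f]=[X,f]$.
\end{thm}

The {\it discriminant} of a quadratic form will mean that of its nondegenerate quotient, modulo squares. Our fields contain $\C$, so hyperbolic forms have discriminant $1$.

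\begin{lem}\label{lem:gauss}
{\rm(a)} We have $[X\times X',f+f']=[X,f]\,[X',f']$.

{\rm(b)} Let $f$ be a quadratic form of constant corank $k$ on a vector bundle $X\to S$ of rank $N$. Let $\varepsilon\in\cA(S)$ be the quadratic character of its discriminant. Then $[X,f]=v^{N+k}\int_S\varepsilon$.
\end{lem}
\begin{proof}
(a) We have $\{f\ne0\}=(f^{-1}(1)\times\Gm)/\mu_2$, and likewise for $f'$. Let $s,s'$ be the sign characters of $\mu_2\times\mu_2$. The curves $u^2+u'^2=0$ and $u^2+u'^2=1$ in $\Gm^2$ have equivariant classes $(\LL-1)(1+ss')$ and $\LL-2-s-s'-ss'$. Their difference is $1+s+s'+\LL ss'$, and the monodromy acts diagonally. So the locus $ff'\ne0$ gives the product of the two classes $[f^{-1}(1)]^++\LL^\oh[f^{-1}(1)]^-$. The locus $ff'=0$ gives the other three terms of the product.

(b) After stratifying $S$ we have $f=\sum_{i\le N-k}u_iz_i^2$ with units $u_i$. This form becomes constant on the cover defined by the $\sqrt{u_i}$. For the action $z\mapsto-z$, the class $[\A^1,z^2]$ is $v$ times the sign character. Now apply (a), whose proof is equivariant.
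\end{proof}

\subsection{The curve of a potential}\label{sec:curve}
A linear space of singular $2\times2$ matrices has a common left or right null vector. Applying this to $\Phi(x,\cdot)$, we see that $W$ is geometric if and only if $\det\Phi$ vanishes identically on no fibre of either projection. Assume this, and let $\pi\colon\Gamma\to\P^1$ be the first projection. It is finite and flat of degree two.

Every component of $\Gamma$ has bidegree $(2,2)$ or $(1,1)$. An integral $\Gamma$ has arithmetic genus one, which gives types (1)--(3). Otherwise $\Gamma$ is a sum of two graphs of automorphisms. By symmetry these are two distinct mutually inverse automorphisms, two distinct involutions, one involution taken twice, or the identity taken twice. Their normal forms are types (4)--(9).

Let $\Gamma$ be reduced, with smooth locus $\Go$. A singular point is the only point of its fibre, so $\Go=\pi^{-1}(U)$ for an open set $U\subset\P^1$. Let $\Dih$ be the dihedral group generated by $\iota$ and $\si$.

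In types (1), (2), (3), the curve $\Go$ is an elliptic curve, $\Gm$, $\A^1$ respectively. The involutions $\iota\ne\si$ are reflections for the group law, and $\tau$ is a translation. Indeed, in type (1) both have fixed points. In type (2) both exchange the branches at the node, whose slopes are $q^{\pm1}$ with $q^2\ne1$, and $\tau$ is multiplication by $q^{\pm1}$.

In types (4) and (6), $\Go$ is two copies of $\Gm$. In types (5) and (7) it is two copies of $\A^1$. The map $\iota$ exchanges the copies, while $\si$ exchanges them in types (4), (5) and preserves them in types (6), (7).

We read off three facts. A power of $\tau$ with a fixed point is the identity. The order of $\tau$ is infinite in types (3), (5), (7). At a node, the ratio of the two slopes is an $m$-th root of unity if and only if $\tau^{2m}=1$.

\section{The universal DT series of a quartic potential}

\subsection{Statement of the result}
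Let $R(Q,\al)$ be the space of representations $(A_1,A_2,B_1,B_2)$ of dimension $\al$. Put $G_\al=\GL_{\al_0}\times\GL_{\al_1}$ and $\chi(\al,\al)=\al_0^2+\al_1^2-4\al_0\al_1$. The function
\[f_\al=\oh\sum w_{ijkl}\tr(A_iB_jA_kB_l)\]
has weight two for the action that scales $B_1,B_2$. By Theorem~\ref{thm:np}, the universal series is
\[A_U=\sum_\al\frac{[\crit f_\al]_\vir}{[G_\al]_\vir}y^\al=\sum_\al v^{\chi(\al,\al)}\frac{[R(Q,\al),f_\al]}{[G_\al]}y^\al.\]
Define $\Omega_\al$ by $A_U=\Exp\bigl(\sum_\al\Omega_\al y^\al/(\LL-1)\bigr)$.

\begin{thm}\label{thm:univ}
If $W$ is geometric, then $\Omega_\al=\omega_\al$ for $\al\in\Delta_+$, and $\Omega_\al=0$ otherwise. If $W$ is not geometric, then $\Omega_\al\ne0$ for some $\al\in\{(2,4),(3,5),(4,2),(5,3)\}$.
\end{thm}

\subsection{Reduction to the Kronecker quiver}
In this subsection $W$ is any quartic potential. A Kronecker module $M$ is a pair of maps $A_1,A_2\colon M_0\to M_1$. We write $m_i=\dim M_i$ and call $m_0/m_1$ its slope. There is one rigid indecomposable $V_m$ for each real root, indexed by $m\in\Z$ as in the Introduction. The other indecomposables are the regular modules $R_{x,n}$ of dimension $(n,n)$, given by Jordan blocks at $x\in\P^1$.

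For Kronecker modules $M,N$ define
\[\Phi_{M,N}\colon\Hom(M_1,N_0)^2\to\Hom(M_0,N_1)^2,\qquad(B_j)_j\mapsto\Big(\sum_{i,j,k}w_{ijkl}A^N_iB_jA^M_k\Big)_l,\]
and put
\[k(M,N)=\dim\ker\Phi_{M,N},\qquad e(M,N)=(m_0-m_1)(n_0-n_1)+k(M,N)-2\dim\Hom(M,N).\]
Both are additive in each argument. Over a fixed $M$, the function $f_\al$ is a quadratic form in $2\al_0\al_1$ variables with matrix $\Phi_{M,M}$. Let $\delta(M)$ be its discriminant.

The isomorphism classes of dimension $\al$ are parametrized by a finite disjoint union $S_\al$ of configuration spaces of points. A $\ga$-invariant class has a representative over the fixed field of $\ga$, which we use to compute $\delta(M)$.

\begin{prop}\label{prop:red}
We have $A_U=\sum_\al y^\al\int_{S_\al}\phi$, where $\phi$ is an Artin function with traces
\[\phi(M,\ga)=\frac{(\delta(M)|\ga)\,v^{e(M,M)}}{\prod_I(\LL^{-d_I})_{r_I}}.\]
Here $I$ runs over the $\ga$-orbits of indecomposables, $d_I$ is the size of the orbit, and $r_I$ is the multiplicity of its members in $M$.
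\end{prop}
\begin{proof}
Fix the rigid summands and the Jordan types, treating the point $\infty$ separately. Over the corresponding ordered configuration space $\widetilde S$, the normal forms have a constant connected stabilizer $H\subset G_\al$. It is normalized by the group $\Sigma$ of permutations of points of equal type. The stratum of Kronecker representations is piecewise isomorphic to $(G_\al/H\times\widetilde S)/\Sigma$. Refine the stratification so that $k(M,M)$ is constant. The discriminant double cover is $G_\al$-equivariant and $H$ is connected, so the cover descends to $\widetilde S/\Sigma$.

The motive of $G_\al/H$ is mixed Tate, being a summand of that of $G_\al/T$ for a maximal torus $T\subset H$. Its equivariant class is therefore a polynomial in $\LL$ with coefficients in the representation ring of $\Sigma$. The trace of a permutation is found by counting points of the corresponding twisted form over finite fields. By Lang's theorem it is
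\[[G_\al]\Big/\Big(\LL^{\dim\End M}\prod_I(\LL^{-d_I})_{r_I}\Big).\]
Now apply Lemma~\ref{lem:gauss}(b) and the equality $\chi(\al,\al)+2\al_0\al_1=(\al_0-\al_1)^2$.
\end{proof}

The maps $\Phi_{M,N}$ and $\Phi_{N,M}$ are transposes, so $k(M,N)-k(N,M)=2(m_1n_0-m_0n_1)$. Let $M,N$ be indecomposable, with $N$ of larger slope. Then $\Hom(N,M)=\Ext^1(M,N)=0$, and $\dim\Hom(M,N)=m_0n_0+m_1n_1-2m_0n_1$. It follows that
\begin{equation}\label{cross}
e(M,N)+e(N,M)=2k(N,M).
\end{equation}
The form of a direct sum is the orthogonal sum of the forms of the summands, a hyperbolic form and a zero form. Rigid modules are defined over $\C$, so they do not affect $\delta(M)$.

\subsection{The real roots}
From here until Section~\ref{sec:nongeom}, the potential is geometric.

\begin{lem}\label{lem:real}
If $M,N$ are indecomposable and $M$ has larger slope, then $k(M,N)=0$. Moreover $k(V_m,V_m)$ is $1$ if $\cE\cong\OO_\Gamma(m+1,-m)$, and $0$ otherwise.
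\end{lem}
\begin{proof}
Identify a module $N$ with the complex $\mathcal N$ on $\P^1$ for which $N_0=R\Gamma(\mathcal N(-1))$ and $N_1=R\Gamma(\mathcal N)$. Then $V_n$ is $\OO(n)$ for $n\ge0$ and $\OO(n)[1]$ for $n<0$, and regular modules are torsion sheaves. The transpose of $V_m$ is $V_{-m-1}$. If $\mathcal M'$ corresponds to the transpose of $M$, the K\"unneth formula gives
\[\ker\Phi_{M,N}=H^{-1}\bigl((\mathcal M'\boxtimes\mathcal N)\otimes^L\cE\bigr).\]
This vanishes for $M=V_m$, $N=V_n$ with $m<0\le n$. The sheaf $\cE$ is pure and $\Gamma$ contains no fibre, so $\cE$ is flat over both factors. This gives the required vanishing when one of the modules is regular. In the remaining cases $M=V_m$ and $N=V_n$ with $m\ge n$, and the kernel is $H^0(\cE(-m-1,n))$.

A nonzero section gives an inclusion $\OO_C\subset\cE(-m-1,n)$, where $C\subset\Gamma$ is a divisor of bidegree $(d,d)$ with $d\in\{1,2\}$. The resolution of $\cE$ shows that $\cE(-1,0)$ has no cohomology. Hence
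\[0\ge\chi(\OO_C(m,-n))=2-d+d(m-n).\]
So $m=n$ and $C=\Gamma$. The inclusion is then an isomorphism, since the Hilbert polynomials agree. Finally $h^0(\OO_\Gamma)=1$.
\end{proof}

Let $\cT\in\cA(S\P^1)$ be obtained by restricting $\phi$ to regular modules and pushing forward along the support map. Since $e(V_m,V_m)=k(V_m,V_m)-1$, the lemma together with \eqref{cross} and \eqref{euler} gives
\begin{equation}\label{split}
A_U=\Exp\bigg(\sum_{\al\text{ real}}\frac{\omega_\al y^\al}{\LL-1}\bigg)\cdot\int\cT,\qquad t=y_0y_1.
\end{equation}
It remains to find a function $\cB$ satisfying \eqref{trace} with $\int\cB=\sum\omega_nt^n$.

\subsection{Regular modules}
For partitions put $\ang{\la,\mu}=\sum_{i,j}\min(\la_i,\mu_j)=\sum_k\la'_k\mu'_k$. Put $b_\la(p)=\prod_m(p)_{r_m}$, where $r_m$ is the multiplicity of $m$ in $\la$. A regular module over $\K$ is a sum $T=\bigoplus_xT_x$, where $T_x$ has Jordan type $\la(x)$. If $d_x$ is the size of the $\ga$-orbit of $x$, then
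\begin{equation}\label{regular}
\Tr_\ga\cT=\sum_{\ga T\cong T}\frac{(\delta(T)|\ga)\,v^{k(T,T)-2\sum_x\ang{\la(x),\la(x)}}}{\prod_{x\bmod\ga}b_{\la(x)}(\LL^{-d_x})}\,t^{\sum_x|\la(x)|x}.
\end{equation}
Let $\xi,\xi'$ be local coordinates at $x,x'$. For $M=R_{x,m}$ and $N=R_{x',n}$, the map $\Phi_{M,N}$ is the matrix $\Phi$ acting on $(\OO/(\xi^m,\xi'^n))^2$. Therefore
\begin{equation}\label{local}
k(R_{x,m},R_{x',n})=\dim\cE_{(x,x')}/(\xi^m,\xi'^n)\cE_{(x,x')}.
\end{equation}
Put $g(x)=\det\Phi(x,x)$, a binary quartic. If $g(x)\ne0$, the same description shows that $\delta(T_x)=g(x)^{|\la(x)|}$ modulo squares.

\begin{lem}\label{lem:sign}
The sign $(\delta(T)|\ga)$ is a product over the $\ga$-orbits of points $x$. The factor of an orbit of size $d$ is
\[(\delta(T_x)|\ga^d)\,(-1)^{(d-1)k(T_x,T_x)},\]
multiplied by $(-1)^{k(T_x,T_{x'})}$ with $x'=\ga^{d/2}x$ if $d$ is even.
\end{lem}
\begin{proof}
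The sign is the action of $\ga$ on the two orientations of the nondegenerate quotient. The form is an orthogonal sum indexed by points $x$ and by unordered pairs $\{x,x'\}$. An orbit of $d$ summands, each of rank $\rho$ and discriminant $\delta$, gives the sign $(\delta|\ga^d)(-1)^{(d-1)\rho}$. The summand of $x$ has rank $2|\la(x)|^2-k(T_x,T_x)$.

Modulo its radical, the summand of $\{x,x'\}$ is a sum of two Lagrangians of dimension $2|\la(x)||\la(x')|-k(T_x,T_{x'})$. They define the same orientation exactly when this dimension is even. They are exchanged by a power of $\ga$ exactly when $x'=\ga^{d_x/2}x$.
\end{proof}

Consider the equivalence relation on $\P^1(\K)$ generated by $\Gamma$. By \eqref{local} and Lemma~\ref{lem:sign}, the series \eqref{regular} is a product over the $\ga$-orbits of equivalence classes. A singular point $(x,x')$ of $\Gamma$ gives a class $\{x,x'\}$ with one or two elements. In types (8) and (9) all classes have this form. In the reduced types the other classes make up $U$.

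\subsection{The singular points}\label{sec:sing}
For a singular point $s$ of $\Gamma$, put $\theta_s(m)=1$ if $\Phi(s)=0$, or if $s$ is a node and $\tau^{2m}=1$. Put $\theta_s(m)=0$ otherwise.

\begin{lem}\label{lem:sing}
If $s=(x,x')$ is singular, then $k(R_{x,m},R_{x',n})$ equals $2\min(m,n)$ for $m\ne n$, and $2m-1+\theta_s(m)$ for $m=n$.
\end{lem}
\begin{proof}
Let $h$ be the quadratic part of $\det\Phi$ at $s$. Since $\Gamma$ contains no fibre, $\xi^2$ and $\xi'^2$ both occur in $h$.

If $\Phi(s)=0$, then $\Phi=\xi\Phi_1+\xi'\Phi_2$ with $\Phi_1,\Phi_2$ invertible at $s$. Hence $\xi\cE_s=\xi'\cE_s$, and \eqref{local} equals $2\min(m,n)$.

Otherwise $\cE_s\cong\OO_{\Gamma,s}$. Let $\mathfrak m$ be the maximal ideal. The associated graded ring $\K[\xi,\xi']/(h)$ has dimension two in each positive degree, and multiplication by $\xi$ or $\xi'$ is injective on it. So $\mathfrak m^{m+1}=\xi^m\mathfrak m=\xi'^m\mathfrak m$, which settles the case $m\ne n$. For $m=n$ the dimension is $2m$ if $h$ divides a nonzero combination of $\xi^m$ and $\xi'^m$, and $2m-1$ if not. Such divisibility means that $s$ is a node whose ratio of slopes is an $m$-th root of unity.
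\end{proof}

\begin{prop}\label{prop:sing}
{\rm(a)} In types {\rm(2)--(8)}, a singular point $s=(x,x)$ contributes $\sum_{n\ge1}v^{1+\theta_s(n)}\ang{nx}$.

{\rm(b)} The classes $\{x,x'\}$ with $s=(x,x')$ singular and $x\ne x'$ contribute the following function. Its value is $1$ at $(m+1)x+mx'$ and at $mx+(m+1)x'$, for $m\ge0$. Its value at $mx+mx'$, for $m\ge1$, is $\pm1+\theta_s(m)\LL$, with the minus sign when the automorphism exchanges $x$ and $x'$.

{\rm(c)} In type {\rm(9)}, we have $\int\cT=\Exp\bigl(\omega\sum_{n\ge1}t^n/(\LL-1)\bigr)$.
\end{prop}
\begin{proof}
(a) The point is defined over $\C$. By Lemma~\ref{lem:sing}, its factor in \eqref{regular} is $\prod_n\sum_rv^{(\theta_s(n)-1)r^2}t^{nrx}/(\LL^{-1})_r$. Apply \eqref{euler}.

(b) Either $x,x'$ are defined over $\C$, or we are in type (8) and $g$ is a square. So $\delta(T_x)$ and $\delta(T_{x'})$ are squares. Replacing $(\ga,\LL)$ by $(\ga^d,\LL^d)$, we may assume that $\ga$ preserves the class. Put $p=\LL^{-1}$, $X=t^x$ and $X'=t^{x'}$.

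Suppose that $\ga$ fixes $x$ and $x'$. The factor of the class is
\[\sum_{\la,\mu}\frac{p^{\sum_k(\la'_k-\mu'_k)^2+\sum_m(1-\theta_s(m))r_m(\la)r_m(\mu)}}{b_\la(p)\,b_\mu(p)}X^{|\la|}X'^{|\mu|}.\]
If $\theta_s\equiv1$, the claim is Hua's formula \cite{Hua} for the Kronecker quiver, whose Kac polynomials are $1$ at real roots and $\LL+1$ at imaginary roots. In general, $\sum_k(\la'_k-\mu'_k)^2$ depends only on the differences $r_m(\la)-r_m(\mu)$. The $q$-binomial theorem gives
\[\sum_{r,r'}\frac{p^{rr'}Y^rY'^{r'}}{(p)_r(p)_{r'}}=\Exp\bigg(\frac{-\LL YY'}{\LL-1}\bigg)\sum_{r,r'}\frac{Y^rY'^{r'}}{(p)_r(p)_{r'}},\]
and this remains true when both sums are restricted to a fixed value of $r-r'$. So each $m$ with $\theta_s(m)=0$ lowers the value at $mx+mx'$ by $\LL$.

Suppose that $\ga$ exchanges $x$ and $x'$, and put $Y=XX'$. By Lemma~\ref{lem:sign} the factor is $\prod_m\sum_r(-\LL)^{(\theta_s(m)-1)r^2}Y^{mr}/(\LL^{-2})_r$. By \eqref{euler} its logarithm is
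\[\sum_{m,N\ge1}\frac{Y^{mN}}N\bigg(\frac{\theta_s(m)\LL^N}{\LL^N-1}-\frac{\LL^N}{\LL^{2N}-1}\bigg).\]
For the asserted function, the right hand side of \eqref{trace} is
\[\sum_{m,N\ge1}\frac{Y^{mN}}N\,\frac{\theta_s(m)\LL^N+(-1)^N}{\LL^N-1}+\sum_{m\text{ odd}}\sum_{N\ge1}\frac{Y^{mN}}{N(\LL^{2N}-1)}.\]
Write $(-1)^N=-1+2[N\text{ even}]$. The second term supplies the even values of $m$ missing from the last sum, and the two expressions agree.

(c) If $\Phi$ vanishes on the whole diagonal, then $W$ is a multiple of $W_1$ and all discriminants are $1$. Otherwise the zeros of $\Phi$ on the diagonal are defined over $\C$. Let $\Phi(x,x)$ have rank one. After a constant change of basis, $u=\Phi_{11}$ does not vanish at $(x,x)$. We claim that $\delta(R_{x,n})=u(x,x)$ for every $n$.

Let $A$ be the Jordan block. Functions of two variables act on $n\times n$ matrices through left and right multiplication by $A$. Put $\beta(B)=\tr(B\cdot u^{-1}B)$. Since $\det\Phi$ is a multiple of $(x-x')^2$, completing the square turns our form, up to constants, into
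\[\tr(B\cdot uB)+\beta([A,B']).\]
The first summand and $\beta$ are nondegenerate, with the same discriminant. So $\delta(R_{x,n})$ is the discriminant of $\beta$ on the $\beta$-orthogonal of the image of $[A,-]$. That orthogonal is $u\cdot\K[A]$, and on it $\beta(uP(A))=n\,u(x,x)P(x)^2$. This proves the claim.

By Lemmas~\ref{lem:sign} and \ref{lem:sing}, a $\ga$-orbit $O$ of $d$ such points has the factor
\[\prod_n\sum_r(u(x,x)|\ga^d)^r(-\LL^{d/2})^{-r^2}t^{nrO}/(\LL^{-d})_r.\]
An orbit of zeros of $\Phi$ has the factor $\prod_n\sum_rt^{nrO}/(\LL^{-d})_r$. By \eqref{euler}, equation \eqref{trace} holds with $\cB(nx,\ga)$ equal to $v\,(u(x,x)|\ga)$ and $\LL$ respectively. This does not depend on $n$. Since $\det\Phi(x,x)=0$, the polynomial $W(a,b)$ is a form in $a$ times the square of a form linear in $b$. This gives the four cases of the Introduction, and integration over $\P^1$ gives the four values of $\omega$.
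\end{proof}

\subsection{The smooth locus}
Let $\Gamma$ be reduced. It helps to view $\Go$ as the set of half-edges of a graph with vertex set $U$. The map $\iota$ exchanges the half-edges at a vertex, and $\si$ exchanges the halves of an edge. For $z\in\Go$ and $n\ge1$ put
\[x_i=\pi(\tau^iz),\qquad D_n(z)=\sum_{i=0}^{n-1}x_i,\qquad g_n(z)=\prod_{i=0}^{n-1}g(x_i),\qquad\rho_n=\si\tau^n=\iota\tau^{n-1}.\]
The involution $\rho_n$ reverses the path $x_0,\dots,x_{n-1}$. So the divisor $D_n$ and the rational function $g_n$ descend along $\kappa\colon\Go\to C_n=\Go/\rho_n$. Let $\varepsilon_n$ be the quadratic character of $g_n$ on $C_n$, multiplied for even $n$ by the character of $\kappa$. Let $\widetilde C_n\to C_n$ be the smooth double cover, possibly trivial, with character $\varepsilon_n$. Let $F\subset\Go$ be the finite set of fixed points of $\si$.

\begin{lem}\label{lem:cover}
{\rm(a)} The cover $\widetilde C_n\to C_n$ is branched at the points of odd multiplicity of $\kappa_*F$. There are $|F|$ of them if $\tau^{2n}\ne1$, and none if $\tau^n$ has order two.

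{\rm(b)} If $\tau$ has finite order $r$, then $g_r=h^2$ for a $\tau$-invariant function $h$ with $h\circ\si=(-1)^rh$. Consequently $\widetilde C_n=\Go$ if $\tau^n=1$.
\end{lem}
\begin{proof}
At a point of $F$ the tangent to $\Gamma$ has slope $-1$. So $\Gamma$ is transverse there to the diagonal and to the fibres. The zero divisor of $g\circ\pi$ is thus $F+\iota F=F+\tau^{-1}F$. On $C_n$, modulo even divisors, the divisor of $g_n$ is $\kappa_*F$ for odd $n$ and $\kappa_*F+\kappa_*\tau^{-n/2}F$ for even $n$. The last term is the branch divisor of $\kappa$. For $z\in F$ we have $\rho_nz=\tau^{-n}z$, which lies in $F$ if and only if $\tau^{2n}=1$. This proves (a).

For (b), take $h=\prod_{i\in\Z/r}(x_i-x_{i+1})$. Comparing divisors, $g_r/h^2$ is a unit on $\Go/\Dih$. In types (1), (2), (6) this curve is $\P^1$ or $\A^1$, so the unit is constant. In type (4) both $g_r$ and $h^2$ are constant multiples of $\prod x_i^2$. Rescale $h$. If $\tau^n=1$, then $\rho_n=\si$, and $\varepsilon_n$ is the character of $\kappa$ raised to the odd power $n+(n-1)$.
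\end{proof}

\begin{prop}\label{prop:smooth}
The classes in $U$ contribute an Artin function whose integral over $S^n\P^1$ is
\[[\widetilde C_n]-[C_n]+\begin{cases}v|F|&\text{if }\tau^{2n}\ne1,\\ \oh(\LL-1)|F|&\text{if $\tau^n$ has order two},\\ (\LL+1)[\Go/\Dih]-[\Go/\tau]&\text{if }\tau^n=1.\end{cases}\]
\end{prop}

The proof uses the Hall--Littlewood functions $P_\la(X)=P_\la(X;p)$. For their scalar product we have $(P_\la,P_\mu)=\delta_{\la\mu}/b_\la(p)$. The power sums $\mathsf p_n$ are orthogonal Fock space generators, with $(\mathsf p_n,\mathsf p_n)=n/(1-p^n)$. Put
\[\Pi(X,Y)=\prod_{i,j}\frac{1-pX_iY_j}{1-X_iY_j},\qquad\Pi(X)=\prod_{i<j}\frac{1-pX_iX_j}{1-X_iX_j}.\]
We need five known identities:
\begin{align}
\sum_\la b_\la(p)P_\la(X)P_\la(Y)&=\Pi(X,Y),\label{hl1}\\
\sum_\la P_{2\la}(X)&=\Pi(X)\prod_i(1-X_i^2)^{-1},\label{hl2}\\
\sum_\la(-1)^{|\la|}P_\la(X)&=\Pi(X)\prod_i(1+X_i)^{-1},\label{hl3}\\
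\sum_\la\frac{b_\la(p)}{b_\la(p^\oh)}P_\la(X)&=\Pi(X)\prod_i\frac{1+p^\oh X_i}{1-X_i},\label{hl4}\\
\sum_{\la,\mu}p^{\oh\ang{\la,\la}+\oh\ang{\mu,\mu}-\ang{\la,\mu}}P_\la(X)P_\mu(Y)&=\frac{\Pi(X,Y)}{\prod_i(1-p^\oh X_i)(1-p^\oh Y_i)}.\label{hl5}
\end{align}
Here $2\la$ is $\la$ with each part doubled. The first three are in \cite[III.4 and III.5, Examples 1, 2]{Mac}. The fourth is due to Kawanaka \cite{Kaw}; see also \cite{War2}. The fifth is \cite[Theorem 1.1]{War1}, with the variables scaled by $p^\oh$.

\begin{proof}[Proof of Proposition~\ref{prop:smooth}]
{\it Step 1: a scalar product.} Fix $\ga$. For an invariant divisor $D$ put $\hat t^D=(g(D)|\ga)t^D$, where $g(D)$ is the product of the values of $g$ at the points of $D$ not defined over $\C$, counted with multiplicity. This is multiplicative in $D$, and $\hat t^{D^{(N)}}=(g(D)|\ga^N)t^{D^{(N)}}$ whenever $\ga^ND=D$.

For $z\in\Go(\K)$ let $\mu(z)$ be the Jordan type of $\pi^*T$ at $z$. It is $\la(\pi z)$ if $\iota z\ne z$, and $2\la(\pi z)$ if $\iota z=z$. The sheaf $\cE$ is invertible on $\Go$, so \eqref{local} gives $k(T_x,T_{x'})=\ang{\mu(z),\mu(\si z)}$ for $z=(x,x')$. Let $d_z$ be the size of the $\ga$-orbit of $z$, and put $p_z=\LL^{-d_z}$. By Lemma~\ref{lem:sign}, the term of \eqref{regular} for a module supported on $U$ is
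\[\frac{\hat t^{\sum_x|\la(x)|x}}{\prod_{x\bmod\ga}b_{\la(x)}(\LL^{-d_x})}\prod_{z\bmod\ga}\epsilon_z^{|\mu(z)|}\,p_z^{\oh\ang{\mu(z),\mu(z)}-\oh\ang{\mu(z),\mu(\si z)}},\]
where $\epsilon_z=-1$ if $\si$ preserves the orbit of $z$, and $\epsilon_z=1$ otherwise.

Give each finite orbit $z$ an alphabet $X_z$ with parameter $p_z$. The sum of the above terms is then a scalar product $(\mathsf V,\mathsf E)$ of two products.

The product $\mathsf V$ has one factor for each orbit of vertices $x$. This factor is \eqref{hl1} if two orbits lie over $x$. It is \eqref{hl2} if $\pi$ is ramified over $x$. It is \eqref{hl4} if a single orbit of size $2d_x$ lies over $x$. In $\mathsf V$ we scale $X_z$ by $\hat t^{\oh(\pi z)^{(d_z)}}$.

The product $\mathsf E$ has a factor \eqref{hl5} for each pair of orbits exchanged by $\si$, and a factor \eqref{hl3} for each orbit preserved by $\si$. Each coefficient of $(\mathsf V,\mathsf E)$ involves only finitely many alphabets.

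\smallskip
{\it Step 2: Wick's formula.} We have
\[\log\Pi(X,Y)=\sum_n\frac{1-p^n}n\mathsf p_n(X)\mathsf p_n(Y),\qquad\log\Pi(X)=\sum_n\frac{1-p^n}{2n}\bigl(\mathsf p_n(X)^2-\mathsf p_{2n}(X)\bigr).\]
Thus, before the scaling, $\log\mathsf V$ and $\log\mathsf E$ are the cases $\rho=\iota$ and $\rho=\si$ of
\[\sum_{z\bmod\ga}\ \sum_{n\ge1}\frac1n\Big(\frac{1-u^2}2\,\mathsf p_n(X_z)\mathsf p_n(X_{\rho z})+\ell_\rho(z)\,\mathsf p_n(X_z)\Big).\]
Here $N=nd_z$ and $u=\LL^{-N/2}$. The linear coefficients are
\[\ell_\iota=\tw_\iota+\fx_\iota,\qquad\ell_\si=u-\tw_\si-\fx_\si,\]
where
\begin{gather*}
\tw_\rho(z)=(1+u)\,[N\text{ even},\ \ga^{N/2}z=\rho z\ne z],\\
\fx_\iota(z)=(1+u)\,[N\text{ even},\ \iota z=z],\qquad\fx_\si(z)=(1+u)\,[N\text{ odd},\ \si z=z].
\end{gather*}
For orthonormal Fock generators $\xi$, symmetric matrices $\mathsf A,\mathsf B$ and vectors $\mathsf a,\mathsf b$, Wick's formula says that $\log(e^{\xi\mathsf A\xi/2+\mathsf a\xi},e^{\xi\mathsf B\xi/2+\mathsf b\xi})$ equals
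\[\sum_{k\ge1}\frac{\tr(\mathsf{AB})^k}{2k}+\sum_{k\ge0}\Big(\oh\mathsf b(\mathsf{AB})^k\mathsf{Ab}+\mathsf b(\mathsf{AB})^k\mathsf a+\oh\mathsf a(\mathsf{BA})^k\mathsf{Ba}\Big).\]
In our case the first sum vanishes unless $\tau$ has finite order $r$. It is then the {\it cycle term}
\begin{equation}\label{cycle}
\oh\sum_{N\ge1}\frac1N\ \sum_{\substack{z\in\Go/\tau\\ \ga^Nz=z}}\ \sum_{k\ge1}\hat t^{D_{kr}(z)^{(N)}}.
\end{equation}
With $D_0=0$, the second sum is
\begin{multline}\label{paths}
\sum_{N\ge1}\frac1{N(1-u^2)}\sum_{\ga^Nz=z}\bigg(\oh\sum_{m\ge1}\ell_\si(z)\ell_\si(\rho_mz)\,\hat t^{D_m(z)^{(N)}}\\
+\sum_{m\ge0}\ell_\si(z)\ell_\iota(\tau^mz)\,\hat t^{(D_m(z)+\oh x_m)^{(N)}}\\
+\oh\sum_{m\ge1}\ell_\iota(z)\ell_\iota(\tau^mz)\,\hat t^{(D_m(z)-\oh x_0+\oh x_m)^{(N)}}\bigg).
\end{multline}
This is a sum over paths whose ends are vertices or midpoints of edges. We expand $\ell_\iota$ and $\ell_\si$, and call an end {\it free}, {\it twisted} or {\it fixed} according as it carries $u$, $\tw$ or $\fx$.

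\smallskip
{\it Step 3: paths with a free end.} The paths with two free ends give
\[\sum_{n,N}\frac1{N(\LL^N-1)}\cdot\oh\sum_{\ga^Nz=z}\hat t^{D_n(z)^{(N)}}.\]
Next let the other end carry $\ell_\iota$ or $-\tw_\si$, and write $N=2M$. The condition at that end is $\ga^Mz=\rho_nz$, with $n=2m+1$ or $n=2m$ respectively. The exponent of $\hat t$ is $D_n(z)^{(M)}$, and $u(1+u)/(1-u^2)=1/(\LL^M-1)$. These paths therefore give
\[\sum_{n,M}\frac1{M(\LL^M-1)}\cdot\frac{(-1)^{n-1}}2\sum_{\ga^Mz=\rho_nz}\hat t^{D_n(z)^{(M)}},\]
where for even $n$ the fixed points of $\rho_n$ are omitted.

Finally, an end carrying $-\fx_\si$ gives the weight $-u/(1-u)=\psi_N\bigl((v-1)/(\LL-1)\bigr)$, for odd $N$ only. Write the sum over odd $N$ as the sum over all $N$ minus the sum over even $N$. The contribution is
\[\sum_{m\ge1}\sum_{z\in F}\Big((v-1)\ang{D_m(z)}+\oh\ang{2D_m(z)}\Big).\]
Here $2D_m(z)=D_{2m}(\tau^{-m}z)$, and $\tau^{-m}F$ is the fixed set of $\rho_{2m}$.

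Regard $\varepsilon_n$ as an Artin function on all of $C_n$, with value $1$ at every point of $C_n(\C)$. Adding the three parts, the paths with a free end contribute, in degree $n$,
\begin{equation}\label{free}
(D_n)_!\,\varepsilon_n+(v-1)\sum_{z\in F}\ang{D_n(z)}.
\end{equation}

\smallskip
{\it Step 4: the remaining terms.} If a path has no free end, a positive power of $\tau$ fixes $z$. So we may assume that $\tau$ has finite order $r$. We treat each $\Dih$-orbit in $\Go$ separately.

A free orbit is the set of half-edges of an $r$-gon, and it carries no fixed ends. Suppose that $\ga^M$ preserves it. If $\ga^M$ preserves the orientation, it fixes two points of $\Go/\tau$, and $(g_r|\ga^M)=1$ by Lemma~\ref{lem:cover}(b). So \eqref{cycle} contributes $\LL-1$ at $D_{kr}(z)$.

Otherwise $\ga^M$ is a reflection of the polygon, and the twisted ends for $N=2M$ are the two points on its axis. For each $k\ge1$, four oriented paths of length $kr/2$ join such points. Each is counted with the factor $\oh$ and has exponent $D_{kr}(z)^{(M)}$. Exactly one of its ends is the midpoint of an edge if and only if $kr$ is odd, so its sign is $(-1)^{kr}$. This cancels $(g_{kr}|\ga^M)=(-1)^{kr}$. The total weight is $\frac1M\frac{\LL^M+1}{\LL^M-1}$, so the contribution is $\LL+1$.

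Thus, when $\tau^n=1$, the free orbits contribute $(D_n)_!(\LL-\varepsilon)$, where $\varepsilon$ is the character of $\Go/\tau\to\Go/\Dih$. They contribute nothing in other degrees.

An orbit $O$ that is not free is defined over $\C$, so it carries no twisted ends. It is a single $\tau$-orbit, on which $\si$ has some number $f$ of fixed points and $\iota$ has $2-f$. If $r$ is odd, then $f=1$. The products $\fx_\iota\fx_\si$ vanish by parity. Note that $(1+u)/(1-u)=\psi_N\bigl((\LL+1-2v)/(\LL-1)\bigr)$. Treating odd $N$ as in Step 3, the paths with two fixed ends contribute
\[\sum_{m:\ \tau^{2m}=1}\bigg(\frac{\LL+1-2v}2\sum_{z\in F\cap O}\ang{D_m(z)}+\frac{(2-f)-f}4\,(\LL+1)\ang{D_{2m}(O)}\bigg).\]
The cycle term adds $\oh(\LL-1)\ang{D_n(O)}$ whenever $\tau^n=1$. So if $\tau^n=1$, the orbit contributes $(\LL-fv)\ang{D_n(O)}$ in total. If $\tau^n$ has order two, it contributes $\oh(\LL+1-2v)\sum_{z\in F\cap O}\ang{D_n(z)}$.

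\smallskip
{\it Step 5: integration.} If $\widetilde C_n\to C_n$ has $b$ branch points, the integral of \eqref{free} is $[\widetilde C_n]-[C_n]+b+(v-1)|F|$. By Lemma~\ref{lem:cover}, $b$ is $|F|$, $0$, $|F|$ in the three cases of the proposition. In those cases Step 4 adds respectively
\[0,\qquad\oh(\LL+1-2v)|F|,\qquad(\LL+1)[\Go/\Dih]-[\Go/\tau]-v|F|.\]
The result follows.
\end{proof}

\subsection{The imaginary roots}
We now prove Theorem~\ref{thm:univ} for geometric $W$. By \eqref{split} and Lemma~\ref{lem:exp}, $\Omega_{(n,n)}$ is the sum of the integrals of the contributions found above. Type (9) is Proposition~\ref{prop:sing}(c).

In type (8), the two singular points on the diagonal give $c$. The classes $\{x,-x\}$ give $[\Gm]$ for odd $n$. For even $n$ they give $[\Gm]-[\Gm/{\pm1}]+\LL[\Xi]=\LL[\Xi]$. This is row (8).

Let $\Gamma$ be reduced, and suppose first that $\tau^{2n}\ne1$. Section~\ref{sec:curve}, Lemma~\ref{lem:cover} and Proposition~\ref{prop:sing} give the following data.
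\[
\renewcommand{\arraystretch}{1.15}
\begin{array}{l|c|c|c|c}
\text{type}&|F|&C_n&[\widetilde C_n]-[C_n]&\text{singular points}\\\hline
(1)&4&\P^1&[E_n]-\LL-1&0\\
(2),\text{ or }(7)\text{ with $n$ odd}&2&\A^1&-1&c\\
(3)&1&\A^1&0&c\\
(4)&0&\Gm&\LL-1&c\\
(5)&0&\A^1&\LL&c\\
(6),\ n\text{ odd}&4&\Gm&[E_n]-\LL-3&2\\
(6),\ n\text{ even}&4&\A^1\sqcup\A^1&-2&1+\LL[\Xi]\\
(7),\ n\text{ even}&2&\A^1\sqcup\A^1&0&c
\end{array}
\]
A double cover of $\P^1$ or $\A^1$ is determined by its branch points. In type (4) the cover is trivial, since $g$ is a square and $\kappa$ is a trivial cover. In type (6) with $n$ odd, identify $C_n$ with the component $xx'=1$. The branch points are then $\pm1$ and $\pm q^{n/2}$, and $g_n$ has even order at $0$ and $\infty$. So $\widetilde C_n$ is $E_n$ minus four points.

In type (1), take a fixed point of $\rho_n$ as the origin. Then $\kappa$ is the coordinate $X$, and $F=\{z:2z=n\tau\}$. The branch points thus form the fibre over $X(n\tau)$ of the map $X(z)\mapsto X(2z)$. This map is the quotient of $\P^1$ by a Klein four-group, and its critical values are $e_1,e_2,e_3$. In a suitable coordinate its fibres are $\{s,-s,s^{-1},-s^{-1}\}$. Their cross-ratio is a function of degree one in $s^2+s^{-2}$, which takes the values $0,1,\infty$ at the critical values. Hence the branch points are projectively equivalent to $e_1,e_2,e_3,X(n\tau)$, and $\widetilde C_n\cong E_n$.

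Adding $v|F|$ to the last two columns gives rows (1)--(7) of the table in the Introduction.

The equality $\tau^{2n}=1$ occurs only in types (1), (2), (4), (6). Each node on the diagonal then contributes $\LL$. If $\tau^n$ has order two, the cover $\widetilde C_n$ is trivial, and $U$ contributes $[C_n]+\oh(\LL-1)|F|$. The total is $3\LL-1$, except in type (6) with $n$ even, where it is $2\LL+2(\LL-1)+1+\LL[\Xi]$.

If $\tau^n=1$, then $U$ contributes
\[[\Go]-[\Go/\si]+(\LL+1)[\Go/\Dih]-[\Go/\tau].\]
Isogenous elliptic curves have the same class. So in types (1), (2), (4), (6) this equals $\LL^2+\LL$, $\LL^2$, $\LL^2-\LL$, $\LL^2-1$ respectively. The singular points add $0$, $\LL$, $2\LL$, $\LL+1$. The total is always $\LL^2+\LL$. \qed

\subsection{Potentials that are not geometric}\label{sec:nongeom}
We prove the second assertion of Theorem~\ref{thm:univ}. Let $K$ be the space of tensors $(z_{jk})$ with $\sum_{j,k}w_{ijkl}z_{jk}=0$ for all $i,l$. After exchanging the two vertices if necessary, $K$ contains a nonzero decomposable tensor $(\beta_jp_k)$. By definition, $B\in\ker\Phi_{M,V_1}$ if and only if $(B_jA_km)_{jk}\in K$ for all $m\in M_0$. In particular $k(V_1,V_1)=d$, where $d=\dim K$.

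We have $k(N,V_0)=0$ for all $N$. So by \eqref{cross}, the module $V_0$ splits off a factor $\Exp(vy_1/(\LL-1))$ from $A_U$. Grade the other factor by $2\al_0-\al_1$. The module $V_1$ has degree zero, the modules $V_2$ and $R_{x,1}$ have degree one, and all others have larger degree. With $X=y_0y_1^2$, the part of degree zero is
\[G(X)=\sum_{r\ge0}v^{(d-1)r^2}X^r/(\LL^{-1})_r.\]
Its quadratic term gives $\Omega_{(2,4)}=\LL^3$, $\LL^5$, $\LL^5+\LL^7$ for $d=2,3,4$ respectively.

Let $d=1$. Then $k(R_{x,1},V_1)$ is $1$ for $x=p$ and $0$ otherwise. Also $j=k(V_2,V_1)\ge1$: take $B_j$ to be $\beta_j$ times evaluation at $p$ on $H^0(\OO(2))$. Vectors of degree one are primitive, so the part of degree one of $\Log$ is the part of degree one of the series divided by $G(X)$. By \eqref{euler}, $G(\LL^jX)/G(X)=\prod_{i=1}^j(1-\LL^iX)^{-1}$. Proposition~\ref{prop:red} and \eqref{cross} now give
\[\Omega_{(3,5)}=v^{k(V_2,V_2)+1}(\LL+\dots+\LL^j)+v^{k(R_{p,1},R_{p,1})}\LL^2.\]
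This is a sum of powers of $v$, so it is not zero. \qed

\section{Framed invariants}

\subsection{Stability and chambers}
A framed representation is a pair $(V,s)$, where $V$ is a representation of $Q$ and $s$ is a vector at the vertex $0$. It is {\it $\ze$-stable} if two conditions hold: $\ze\cdot\dim V'<0$ for every nonzero subrepresentation $V'$ of $V$, and $\ze\cdot\dim V''>0$ for every nonzero quotient $V''$ in which $s$ vanishes. Semistability is defined by the weak inequalities. The stable pairs form a smooth variety $\mathfrak M_\ze(\widetilde Q,\al)$, and $\mathfrak M_\ze(\widetilde J,\al)$ is the critical locus of $f_\al$ on it.

\begin{lem}\label{lem:chamber}
Let $W$ be geometric, and let $\ze$ be orthogonal to no root. Then every $\ze$-semistable framed $J$-module is stable.
\end{lem}
\begin{proof}
Otherwise there is a $J$-module $V\ne0$ with $\ze\cdot\dim V=0$ and $\ze\cdot\dim V'\le0$ for all submodules $V'$. Then $\ze_0\ze_1<0$. Exchanging the vertices preserves the class of geometric potentials, so we may assume $\ze_0>0>\ze_1$.

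The indecomposable summands of the underlying Kronecker module have dimension vectors in $\Delta_+$. Group them as $M^+\oplus M^-$ according to the sign of $\ze$. Both parts are nonzero, and the summands of $M^+$ have larger slope than those of $M^-$. The relations $\partial W/\partial b_l=0$ put the component of $B$ from $M^+$ to $M^-$ in $\ker\Phi_{M^+,M^-}$, which is zero by Lemma~\ref{lem:real}. So $M^+$ is a submodule with $\ze\cdot\dim M^+>0$, a contradiction.
\end{proof}

\subsection{From the universal series to the framed series}
For potentials with a cut, the next formula is proved in \cite{Moz} and \cite[\S3.4]{MMNS}. The same type of argument works in weight two.

\begin{prop}\label{prop:framed}
Let $W$ be any quartic potential, and suppose that $\ze\cdot\al\ne0$ for all nonzero $\al\in\N^2$. Then
\[Z_\ze(-y_0,y_1)=\Exp\bigg(\sum_{\ze\cdot\al<0}\Omega_\al\,\frac{\LL^{\al_0/2}-\LL^{-\al_0/2}}{\LL-1}\,y^\al\bigg).\]
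\end{prop}
\begin{proof}
The variety $\mathfrak M_\ze(\widetilde Q,\al)$ is projective over the affine quotient. The coordinate ring of the latter is generated by traces of cycles, and these have positive degree in $B$. So Theorem~\ref{thm:np} applies, and
\[[\mathfrak M_\ze(\widetilde J,\al)]_\vir=v^{\chi(\al,\al)-\al_0}\,[\mathfrak M_\ze(\widetilde Q,\al),f_\al].\]

Let $\mathcal C^+$ consist of the representations whose nonzero quotients all have $\ze>0$. Let $\mathcal C^-$ consist of those whose nonzero subrepresentations all have $\ze<0$. This is a torsion pair, invariant under scaling $B$. Let $A^\pm$ be the series obtained from $A_U$ by restricting the classes $[R(Q,\al),f_\al]$ to $\mathcal C^\pm$.

The trace of $W$ is additive on extensions, and the Euler form of $Q$ is symmetric. So by Lemma~\ref{lem:gauss}(a), a unique two-step filtration gives a product of generating series. Thus $A_U=A^+A^-$, and comparing supports gives
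\[A^-=\Exp\bigg(\sum_{\ze\cdot\al<0}\frac{\Omega_\al y^\al}{\LL-1}\bigg).\]

Now take a pair $(V,s)$ with $V\in\mathcal C^-$. There is a unique subrepresentation $V'$ containing $s$ such that $(V',s)$ is stable and $V/V'\in\mathcal C^-$. It is the preimage of the $\mathcal C^+$-part of the quotient of $V$ by the subrepresentation generated by $s$. Hence
\[A^-(\LL y_0,y_1)=Z_\ze(vy_0,y_1)\,A^-(y_0,y_1).\]
Substituting $\LL^{-\oh}y_0$ for $y_0$ gives the result.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}
Let $W$ be geometric, and fix a bound on the dimension vectors. Choose $\ze'$ of irrational slope sufficiently close to $\ze$. Within the bound, $\ze$-stability implies $\ze'$-stability, which implies $\ze$-semistability. By Lemma~\ref{lem:chamber}, the open subset $\mathfrak M_\ze(\widetilde Q,\al)$ of $\mathfrak M_{\ze'}(\widetilde Q,\al)$ contains the whole critical locus. So the virtual motives agree. The roots within the bound have the same signs for $\ze$ and $\ze'$. The product formula now follows from Proposition~\ref{prop:framed} and Theorem~\ref{thm:univ}.

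If $W$ is not geometric, the same two results show that $\Log Z_{(-1,-1)}(-y_0,y_1)$ has a nonzero coefficient outside $\Delta_+$. \qed

\section{Examples and specializations}\label{sec:ex}

\subsection{The quantized conifold}
For $W_q$ the matrix $\Phi$ is antidiagonal, with entries $x-qx'$ and $x'-qx$. The sheaf $\cE$ is not invertible on $\Gamma$, so $\omega_\al=v$ for every real root. For $q^2\ne1$ we are in type (4) with $c=2\LL$. For $q=-1$ we are in type (8) with $c=2\LL$ and $[\Xi]=\LL-1$. For $q=1$ we are in type (9). In all cases $\omega_n=\LL^2+\LL$ if $q^n=1$, and $\omega_n=3\LL-1$ otherwise. This agrees with \cite{MMNS,CMPS}, up to the sign convention for $\LL^\oh$ in \cite{CMPS}.

\subsection{Very general potentials}
\begin{proof}[Proof of Corollary~\ref{cor}]
Consider the matrices of the eight-vertex model \cite{Bax},
\[\Phi=\begin{pmatrix}w_1xx'+w_4&w_2x+w_3x'\\ w_3x+w_2x'&w_4xx'+w_1\end{pmatrix}.\]
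Their determinants are dense in the span of $x^2x'^2+1$, $x^2+x'^2$ and $xx'$. This linear system has no base points, so $\Gamma$ is smooth for general $W$.

For each $m$, the condition $k(V_m,V_m)=0$ is open, and it holds for $W_1$. For each $r$, consider the condition that there are distinct points $x_0,\dots,x_r$ with all $(x_i,x_{i+1})\in\Gamma$. It is open on geometric potentials, because $\pi$ is finite and flat. It holds for $W_q$ when $q$ is not a root of unity, and it excludes $\tau^r=1$.

Thus a very general $W$ has $\omega_\al=v$ at all real roots and $\omega_n=[E_n]-\LL-1+4v$ for all $n$. The Euler numbers are $-1$ and $-6$. The Euler number of a virtual motive is the numerical DT invariant \cite{BBS}, and cyclic modules correspond to $\ze=(-1,-1)$.
\end{proof}

For such a potential, the series in the stable pair chamber of \cite{NN} involves only real roots, so it equals that of the resolved conifold. The difference appears on crossing the wall $\ze_0+\ze_1=0$. The values $X(n\tau)$, $n\ge1$, are distinct, so the curves $E_n$ that enter there fall into infinitely many isomorphism classes.

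\subsection{An explicit family of elliptic curves}
Okawa and Ueda \cite[\S7]{OU} examined the potential
\[W=(a_1b_1)^2+(a_1b_2)^2+(a_2b_1)^2+q(a_2b_2)^2\]
in dimension $(1,1)$. For $q\ne0,1$ it has type (6), with $\Xi$ a point. If $q$ is not a root of unity, then
\[\omega_n=\begin{cases}[E_n]-\LL-1+4v&\text{for $n$ odd},\\ \LL-1+4v&\text{for $n$ even},\end{cases}\qquad E_n\colon Y^2=(X^2-1)(X^2-q^n).\]

\begin{prop}
If $q$ is transcendental, the curves $E_n$ are pairwise non-isogenous. Hence the classes $\omega_n$ with $n$ odd are pairwise distinct.
\end{prop}
\begin{proof}
Let $m<n$. The invariants $j(E_m)$ and $j(E_n)$ lie in $\Q(q)$. If the curves were isogenous, the modular equation would make $j(E_n)$ integral over $\Z[j(E_m)]$. But at a primitive $n$-th root of unity, $j(E_n)$ has a pole and $j(E_m)$ does not. For the last statement, the class $[E_n]$ determines the rational Hodge structure $H^1(E_n)$, and so the isogeny class of $E_n$.
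\end{proof}

\begin{thebibliography}{99}

\bibitem{dBN} S. del Ba\~no Rollin and V. Navarro Aznar, \emph{On the motive of a quotient variety}, Collect. Math. \textbf{49} (1998).

\bibitem{Bax} R. J. Baxter, \emph{Exactly solved models in statistical mechanics}, Academic Press, 1982.

\bibitem{BBS} K. Behrend, J. Bryan, and B. Szendr\H oi, \emph{Motivic degree zero Donaldson--Thomas invariants}, Invent. Math. \textbf{192} (2013), arXiv:0909.5088.

\bibitem{BBNV} D. Betea, J. Bouttier, P. Nejjar, and M. Vuleti\'c, \emph{The free boundary Schur process and applications I}, Ann. Henri Poincar\'e \textbf{19} (2018).

\bibitem{CMPS} A. Cazzaniga, A. Morrison, B. Pym, and B. Szendr\H oi, \emph{Motivic Donaldson--Thomas invariants of some quantized threefolds}, J. Noncommut. Geom. \textbf{11} (2017), arXiv:1510.08116.

\bibitem{DM} B. Davison and S. Meinhardt, \emph{Motivic Donaldson--Thomas invariants for the one-loop quiver with potential}, Geom. Topol. \textbf{19} (2015), arXiv:1108.5956.

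\bibitem{DP} B. Davison and T. P\u adurariu, \emph{Deformed dimensional reduction}, Geom. Topol. \textbf{26} (2022), arXiv:2001.03275.

\bibitem{DL} J. Denef and F. Loeser, \emph{Definable sets, motives and $p$-adic integrals}, J. Amer. Math. Soc. \textbf{14} (2001).

\bibitem{HW} J. He and M. Wheeler, \emph{Free boundary $q$-Whittaker and Hall--Littlewood processes}, arXiv:2512.02267.

\bibitem{Hua} J. Hua, \emph{Counting representations of quivers over finite fields}, J. Algebra \textbf{226} (2000).

\bibitem{Kaw} N. Kawanaka, \emph{On subfield symmetric spaces over a finite field}, Osaka J. Math. \textbf{28} (1991).

\bibitem{KS} M. Kontsevich and Y. Soibelman, \emph{Stability structures, motivic Donaldson--Thomas invariants and cluster transformations}, arXiv:0811.2435.

\bibitem{Mac} I. G. Macdonald, \emph{Symmetric functions and Hall polynomials}, 2nd ed., Oxford University Press, 1995.

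\bibitem{MMNS} A. Morrison, S. Mozgovoy, K. Nagao, and B. Szendr\H oi, \emph{Motivic Donaldson--Thomas invariants of the conifold and the refined topological vertex}, Adv. Math. \textbf{230} (2012), arXiv:1107.5017.

\bibitem{MN} A. Morrison and K. Nagao, \emph{Motivic Donaldson--Thomas invariants of toric small crepant resolutions}, arXiv:1110.5976.

\bibitem{Moz} S. Mozgovoy, \emph{Wall-crossing formulas for framed objects}, Q. J. Math. \textbf{64} (2013).

\bibitem{NN} K. Nagao and H. Nakajima, \emph{Counting invariant of perverse coherent sheaves and its wall-crossing}, Int. Math. Res. Not. (2011).

\bibitem{NP} J. Nicaise and S. Payne, \emph{A tropical motivic Fubini theorem with applications to Donaldson--Thomas theory}, Duke Math. J. \textbf{168} (2019), arXiv:1703.10228.

\bibitem{OU} S. Okawa and K. Ueda, \emph{Noncommutative quadric surfaces and noncommutative conifolds}, arXiv:1403.0713.

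\bibitem{Sz} B. Szendr\H oi, \emph{Non-commutative Donaldson--Thomas invariants and the conifold}, Geom. Topol. \textbf{12} (2008).

\bibitem{VdB} M. Van den Bergh, \emph{Noncommutative quadrics}, Int. Math. Res. Not. (2011).

\bibitem{War1} S. O. Warnaar, \emph{Hall--Littlewood functions and the $A_2$ Rogers--Ramanujan identities}, Adv. Math. \textbf{200} (2006), arXiv:math/0410592.

\bibitem{War2} S. O. Warnaar, \emph{Rogers--Szeg\H o polynomials and Hall--Littlewood symmetric functions}, J. Algebra \textbf{303} (2006), arXiv:0708.3110.

\end{thebibliography}

\end{document}
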